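# Quark mass terms and susceptibilities to order $\alpha_s^2$ in cold dense QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute analytically the term of order $\alpha_s^2m^2\mu^2$ in the free energy density of cold, unpaired quark matter, for any number of light flavours with independent masses and chemical potentials. At equal chemical potentials it is expressed through $\pi^2$, $\ln2$, $\zeta(3)$ and one one-dimensional integral. For quark masses of order $g\mu$ it is the term needed to complete the mass dependence of the equation of state through order $g^6$. It also gives the scalar and pseudoscalar susceptibilities in the chiral limit to order $\alpha_s^2$. For three colours and three flavours, at the $\overline{\rm MS}$ scale $2\mu$,
$$\chi_S=\chi_P=\frac{9\mu^2}{2\pi^2}\Big[1+\frac{10}{3}\frac{\alpha_s}{\pi}+\Big(28.87-1.710\ln\frac{\alpha_s}{\pi}\Big)\frac{\alpha_s^2}{\pi^2}\Big].$$

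## 1 Introduction

Asymptotic freedom makes the thermodynamics of very dense quark matter calculable, and the result constrains the equation of state of neutron stars. For massless quarks the free energy was obtained to order $\alpha_s^2$ by Freedman and McLerran [1] and rederived analytically by Vuorinen [2]. The order $\alpha_s^3$ has recently been completed [3, 4].

Less is known about the dependence on the quark masses. The order $\alpha_s$ is available in closed form [5, 6]. Mukherjee [7] studied the quark number, scalar and pseudoscalar susceptibilities at that order. He found terms in $\ln(m/\mu)$, and argued that the scalar and pseudoscalar susceptibilities agree in the chiral limit once $\alpha_s$ is negligible.

The closest earlier work is that of Kurkela, Romatschke and Vuorinen [8], who treated one massive flavour at order $\alpha_s^2$. Fernandez and Kneur [9] repeated and extended their calculation. These results rest on multidimensional numerical integrals and are quoted as fits in $m/\mu$. The chiral limit of a susceptibility emerges only after $m^2\ln^2m$ and $m^2\ln m$ terms have cancelled, and the fits do not have that structure. Gorda and Säppi [10] instead counted $m=O(g\mu)$, expanded in the mass, and obtained analytic results through order $g^5$.

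Here we carry the expansion of ref. [10] to order $g^6$ at zero temperature. The new ingredient is the three-loop coefficient of $m^2$. Two facts make it accessible. The only integral with six propagators is multiplied by $m^4$. The remaining integrals reduce to gamma functions or to sums over spherical harmonics in four dimensions.

Sec. 2 gives the free energy density and sec. 3 the susceptibilities. Sec. 4 contains checks and a comparison with the fits. Appendix-I justifies the mass expansion, Appendix-II gives the Dirac algebra, and Appendices III–V evaluate the integrals.

## 2 Computation of the free energy density to order $\alpha_s^2$

We consider $SU(N_c)$ QCD with $n_f$ flavours and $m_f\ll\mu_f$. The ratios of the $\mu_f$ are held fixed as $g\to0$. As in ref. [7], $F$ is $\ln Z$ per unit four-volume, so it equals the pressure.

We use Euclidean momenta and Feynman gauge in $d=4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale $\Lambda$. We write
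$$\bar\epsilon=1-\epsilon,\qquad a=\frac{\alpha_s}{4\pi},\qquad N=\frac1{4\pi^2},\qquad \ell=\ln\frac{\Lambda}{2\mu_f},\qquad d_A=N_c^2-1=2N_cC_F .$$
The bare squared mass of flavour $f$ is called $x$, and a dot means $\partial/\partial x$ at $x=0$.

### 2.1 Counterterms to order $g^4$

The vacuum counterterms suffice. They are $x=Z_m^2m_f^2$ and the bare coupling $a_0$, with (see eqs. (4)–(8) of ref. [8])
$$\begin{aligned}
Z_m^2&=1-\frac{6C_Fa}{\epsilon}+C_Fa^2\Big[\frac{18C_F+11C_A-2n_f}{\epsilon^2}-\frac{97C_A+9C_F-10n_f}{6\epsilon}\Big],\\
a_0&=a\Big[1-\frac{11C_A-2n_f}{3\epsilon}\,a\Big].
\end{aligned}\tag{2.1}$$

### 2.2 Free energy density to order $\alpha_s^2$

Let $D_P=P^2+x$, where a quark momentum has $P_0=p_0+i\mu_f$. The one-loop functions we need are
$$I_n=\int_P\frac1{D_P^n},\qquad \{\Pi,V_\mu\}(K)=\int_P\frac{\{1,(2P+K)_\mu\}}{D_PD_{P+K}},\qquad \{\beta,\beta_\mu\}(P)=\int_Q\frac{\{1,(P-Q)_\mu\}}{D_Q(P-Q)^2}.$$
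We put $I=I_1$ and denote the massless vacuum bubble by $\Pi_0(K)$. From these we form
$$\begin{gathered}
\tau=\int_P\frac{\beta}{D_P},\qquad \tau_2=\int_P\frac{\beta}{D_P^2},\qquad S=\int_P\frac{\beta^2}{D_P},\qquad H=\int_P\frac{\beta_\mu\beta_\mu}{D_P},\\
B_0=\int_K\Pi\,\Pi_0,\quad B_1=\int_K\frac{\Pi\,\Pi_0}{K^2},\quad B_4=\int_K\Pi^2,\quad R=\int_K\frac{\Pi^2}{K^2},\quad R_V=\int_K\frac{V_\mu V_\mu}{K^2}.
\end{gathered}\tag{2.2}$$

At one and two loops, with bare coupling $g_0$,
$$\dot F^{(1)}=2N_cI,\qquad F^{(2)}=g_0^2d_A(2x\tau-\bar\epsilon I^2).\tag{2.3}$$

At three loops a single quark loop can carry (a) two uncrossed gluons, (b) two crossed gluons, (c) a three-gluon vertex, or (d) a gluon with a gluon or ghost bubble. The bubble can also be a quark loop. We call its massless vacuum part (e), and leave its matter part to the ring sum $F_R$. Then
$$F^{(3)}=-g_0^4d_A\Big[C_FX_a+\Big(C_F-\frac{C_A}2\Big)X_b+C_A(X_c+X_d)+n_fX_e\Big]+F_R .\tag{2.4}$$
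Appendix-II shows that, up to $O(x^2)$,
$$\begin{aligned}
X_a&=2\bar\epsilon^2(I^2I_2+B_0-2H)-x(8\bar\epsilon I\tau_2+4S),\\
X_b&=\bar\epsilon\,[4I\tau-(1+\epsilon)B_4+2\epsilon B_0+R_V]+4x(R-S),\\
X_c&=\bar\epsilon\,(2I\tau-B_0)-2xS,\\
X_d&=\frac{5-3\epsilon}{3-2\epsilon}(\bar\epsilon B_0-2xB_1),\qquad X_e=-\frac{2\bar\epsilon}{3-2\epsilon}(\bar\epsilon B_0-2xB_1).
\end{aligned}\tag{2.5}$$

We set $\mu_f=1$ and extract from each loop a factor $N\eta$, where
$$\eta=\Big(\frac{\Lambda}{2\mu_f}\Big)^{2\epsilon}\frac{e^{\gamma_E\epsilon}\,\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)}=e^{(2+2\ell)\epsilon+O(\epsilon^2)} .$$
In these units Appendices III and IV give, with $\zeta_3=\zeta(3)$,
$$\begin{aligned}
32\,(I^2I_2)^{\displaystyle\cdot}&=\tfrac2{\epsilon^2}-\tfrac6\epsilon+3, &32\,(I\tau)^{\displaystyle\cdot}&=\tfrac3{\epsilon^2}-\tfrac2\epsilon-3,\\
32\,(8\bar\epsilon I\tau_2)&=-\tfrac4{\epsilon^2}+\tfrac{12}\epsilon+4, &32\,\dot B_0&=\tfrac1{\epsilon^2}-\tfrac5{2\epsilon}-\tfrac{35}4,\\
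32\,B_1&=-\tfrac1{\epsilon^2}-\tfrac4\epsilon-15, &32\,S&=-\tfrac2{\epsilon^2}-\tfrac7\epsilon-24+4\zeta_3,\\
32\,\dot H&=\tfrac3{2\epsilon^2}-\tfrac{35}{8\epsilon}-\tfrac{235}{16}+6\zeta_3, &32\,\dot R_V&=28\zeta_3+\tfrac{8\pi^2}3-32\ln2-16,
\end{aligned}$$
$$\begin{aligned}
32\,\dot B_4&=\tfrac6{\epsilon^2}-\tfrac{13}\epsilon-\tfrac{91}2+32\ln2-\tfrac{2\pi^2}3,\\
32\,R&=-\tfrac2{\epsilon^2}-\tfrac8\epsilon-30+14\zeta_3+\tfrac{2\pi^2}3-16\ln2 .
\end{aligned}\tag{2.6}$$
Substituting in eq. (2.5), we find
$$\begin{aligned}
32\dot X_a&=\tfrac{12}{\epsilon^2}+\tfrac{33}{2\epsilon}+\tfrac{553}4-40\zeta_3,\\
32\dot X_b&=\tfrac6{\epsilon^2}-\tfrac9\epsilon+\tfrac12+68\zeta_3+6\pi^2-128\ln2,\\
32\dot X_c&=\tfrac9{\epsilon^2}+\tfrac{15}{2\epsilon}+\tfrac{209}4-8\zeta_3,\\
32\dot X_d&=\tfrac5{\epsilon^2}+\tfrac{47}{6\epsilon}+\tfrac{1451}{36},\qquad 32\dot X_e=-\tfrac2{\epsilon^2}-\tfrac7{3\epsilon}-\tfrac{259}{18}.
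\end{aligned}\tag{2.7}$$

Define $\mathcal K_f$ through
$$F=F_0-\frac{N_c}{4\pi^2}\sum_fm_f^2\mu_f^2\,\mathcal K_f+O(m^4),\tag{2.8}$$
where $F_0$ is the massless result. Eqs. (2.3) and (2.4) become
$$\begin{aligned}
\mathcal K_f=Z_m^2\Big\{&\frac\eta{\bar\epsilon}+a_0C_F\eta^2\Big(\frac6\epsilon+4+16\epsilon\Big)\\
&+32a_0^2C_F\eta^3\Big[C_F\dot X_a+\Big(C_F-\frac{C_A}2\Big)\dot X_b+C_A(\dot X_c+\dot X_d)+n_f\dot X_e\Big]\Big\}+a^2C_Fk_R .
\end{aligned}\tag{2.9}$$
The last term is the finite ring contribution of Appendix-V.

With eq. (2.1) all poles cancel. The double poles at order $a^2C_F$ are $18-36+18$, $11-22+11$ and $-2+4-2$ for $C_F$, $C_A$ and $n_f$. The simple poles are $\frac{33}2-24+\frac{15}2$, $-\frac{31}6-\frac{44}3+\frac{119}6$ and $-\frac13+\frac83-\frac73$. The finite remainder is our main result:
$$\boxed{\;\mathcal K_f=1+aC_F(10+12\ell)+a^2C_F\big[C_Fk_F+C_Ak_A+n_fk_V+k_R\big]\;}\tag{2.10}$$
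with
$$\begin{aligned}
k_F&=72\ell^2+126\ell+\tfrac{453}4+6\pi^2-128\ln2+28\zeta_3,\\
k_A&=44\ell^2+138\ell+\tfrac{4409}{36}-3\pi^2+64\ln2-42\zeta_3,\\
k_V&=-8\ell^2-20\ell-\tfrac{289}{18},\\
k_R&=8\sum_{f'}r^2\Big[c_L\ln\frac{4\mu_{f'}^2}{m_E^2}-2-4h(r)-\delta_1\Big].
\end{aligned}\tag{2.11}$$
Here
$$r=\frac{\mu_{f'}}{\mu_f},\qquad m_E^2=\frac{g^2}{2\pi^2}\sum_{f'}\mu_{f'}^2,\qquad c_L=\frac52-\frac{\pi^2}6 .$$
The constant $\delta_1\simeq-0.6057$ is the integral (V.3), and $h(r)$ is given in eq. (V.7). For equal chemical potentials,
$$\frac{k_R}{n_f}=-8c_L\ln\frac{n_f\alpha_s}{2\pi}+\frac{40}3+\frac{2\pi^2}3-\frac{304}3\ln2+34\zeta_3-8\delta_1 .\tag{2.12}$$

For $m_f=O(g\mu_f)$, the other mass terms through order $g^6$ come from one and two loops. We expand the known expressions, eqs. (2) and (3) of ref. [9], in which the vacuum energy is subtracted. With $L_f=\ln(2\mu_f/m_f)$,
$$\begin{aligned}
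F=F_0-\frac{N_c}{4\pi^2}\sum_f\Big\{&m_f^2\mu_f^2\,\mathcal K_f+\frac{m_f^6}{24\mu_f^2}\\
&-m_f^4\Big[\frac{L_f}2+\frac38+2aC_F\Big(3L_f^2+4L_f+\frac52+3\ell(2L_f+1)\Big)\Big]\Big\}.
\end{aligned}\tag{2.13}$$
The omitted mass terms are of order $g^8$, up to logarithms. With $F_0$ taken from refs. [3, 4], this is the complete equation of state through order $g^6$ in this counting.

## 3 Response to chemical potentials and quark masses

We now take $N_c=n_f=3$ and a common chemical potential $\mu$, and write $A=\alpha_s/\pi$. Then
$$\mathcal K=1+\Big(\frac{10}3+4\ell\Big)A+\big(28.87+43.5\,\ell+17\ell^2-1.710\ln A\big)A^2 .\tag{3.1}$$

At fixed $\Lambda$ we have $\mu\,\partial_\mu=-\partial_\ell$. The $O(m^2)$ corrections to the density $n=\partial F/\partial\mu$ and to the quark number susceptibility $\chi=\partial n/\partial\mu$ are therefore
$$\begin{aligned}
\Delta n&=-\frac{3\mu}{2\pi^2}\sum_fm_f^2\Big[1+\Big(\frac43+4\ell\Big)A+\big(7.12+26.5\,\ell+17\ell^2-1.710\ln A\big)A^2\Big],\\
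\Delta\chi&=-\frac{3}{2\pi^2}\sum_fm_f^2\Big[1+\Big(4\ell-\frac83\Big)A+\big(-19.38-7.5\,\ell+17\ell^2-1.710\ln A\big)A^2\Big].
\end{aligned}\tag{3.2}$$
The flavour off-diagonal susceptibilities receive their first mass correction from $k_R$. It follows by differentiating eq. (2.11).

For a common mass $m$, we take $\langle\bar\psi\psi\rangle=-\partial F/\partial m$ and define, as in ref. [7], $\chi_S=\partial\langle\bar\psi\psi\rangle/\partial m$ and $\chi_P=\langle\bar\psi\psi\rangle/m$. Eq. (2.8) gives
$$\lim_{m\to0}\chi_S=\lim_{m\to0}\chi_P=\frac{N_cn_f}{2\pi^2}\,\mu^2\,\mathcal K .\tag{3.3}$$

The equality holds including the corrections of order $\alpha_s$ and $\alpha_s^2$, so these need not be neglected. The difference $\chi_S-\chi_P$ arises from the $m^4$ terms and vanishes as $m^2$ times logarithms. In terms of the $\overline{\rm MS}$ mass there is no $\mu^2\ln(m/\mu)$ term, in contrast to ref. [7]. At order $\alpha_s$ this is already implicit in refs. [6, 10].

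As an illustration, take $\mu=1$ GeV, $\Lambda=2$ GeV and $\alpha_s=0.30$. The three orders in eq. (3.1) are then $1$, $0.32$ and $0.30$. The new term is thus as large as the first correction to $\chi_S$. For $m_s=93.5$ MeV it lowers the pressure by about $0.26\%$ of its free value.

## 4 Discussion and Conclusions

We have obtained the three-loop $m^2$ term of the cold free energy density for arbitrary flavour chemical potentials, and from it the susceptibilities (3.2) and (3.3). The calculation passes the following checks.

1. All ultraviolet poles cancel against the known counterterms, separately for each colour structure. Consequently $m_f^2\mathcal K_f$ is independent of $\Lambda$ to this order.

2. At $x=0$ the same methods give
$$32H=\tfrac3\epsilon+\tfrac{33}4,\qquad 32B_4=\tfrac{12}\epsilon+\tfrac{148}3-\tfrac{64}3\ln2,\qquad 32R_V=\tfrac{16}3-\tfrac{64}3\ln2 .$$
Eq. (2.5) then reproduces the known massless constants $\frac{17}2C_F$ and $-\frac{142}9C_A$ in eq. (23) of ref. [8].

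3. The cutoff separating the hard and soft parts of the ring sum cancels, and the two branches of $h(r)$ agree at $r=1$.

4. For $\mu_{f'}\gg\mu_f$, the term $8\ln^2r$ in $k_R$ cancels the $-8\ell^2$ that flavour $f'$ contributes to $n_fk_V$. This is required, because a dense flavour stops contributing to the running below its Fermi momentum.

We can also compare with the fitted functions $G_1,G_2,G_3$ of ref. [9], which multiply $C_A,C_F,n_f$. For small $\hat m=m/\mu$ they should approach $-\frac14\hat m^2k_{A,F,V}$, evaluated at $\ell=\ln(\hat m/2)$. At $\hat m=0.1$ the values are:

| | $G_1$ | $G_2$ | $G_3$ |
|---|---|---|---|
| eq. (2.11) | $-0.171$ | $-0.965$ | $0.0698$ |
| fit of ref. [9] | $-0.290$ | $-0.696$ | $0.0695$ |

The agreement is good for $G_3$ but not for the other two. Only the fit for $G_3$ contains the $\hat m^2\ln^2\hat m$ term that the renormalisation group requires of all three. Refs. [8] and [9] also disagree with each other on $G_2$.

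For $G_1$, the non-relativistic regime gives an independent indication. Put $\hat u=\sqrt{1-\hat m^2}$ and $z=\hat u-\hat m^2\ln[(1+\hat u)/\hat m]$. At $\hat m=0.9$ and $\Lambda=m$, the fitted $C_A$ term exceeds the pole-mass contribution (eq. (5) of ref. [9]) by $0.02$. The one-loop static potential [11] instead gives roughly
$$\Big(\hat u^4-\frac32z^2\Big)\Big[\frac{31}9-\frac{22}3\Big(\ln\frac{2\hat u}{\hat m}-\frac74\Big)\Big]\simeq0.5 .$$
This shortfall, and the difference from our result for $0.1\le\hat m\le0.3$, both lie between $10\,\hat m^2z$ and $15\,\hat m^2z$. That suggests a single offset in the fitted function. It is only an estimate, and we have not traced the origin of the difference.

Finally, our results describe unpaired matter. In the colour-flavour locked phase, pairing adds mass terms proportional to the squared gap [12], and instantons induce a chiral condensate [13]. Both are invisible in perturbation theory. Eq. (3.3) therefore does not imply that scalar and pseudoscalar modes are degenerate in that phase.

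## Appendix-I: Fermion propagator and the mass expansion

With $E^2=p^2+x$, the scalar part of the propagator in Euclidean time is
$$\int\frac{dp_0}{2\pi}\frac{e^{ip_0x_0}}{D_P}=\begin{cases}\dfrac{e^{\mu x_0-E|x_0|}}{2E},&E>\mu,\\[2mm]-\theta(-x_0)\,e^{\mu x_0}\,\dfrac{\sinh E|x_0|}{E},&E<\mu .\end{cases}\tag{I.1}$$
The second line is even in $E$, so there is no singularity at $p\sim m$. Both lines are analytic at $x=0$, and only the position $k_F=\sqrt{\mu^2-x}$ of the step moves.

In a diagram with one quark loop we fix the step by rescaling all spatial momenta by $k_F/\mu$. Every energy denominator is a sum of non-negative excitation energies. After the rescaling, the $x$-derivative of each excitation energy is bounded by a constant times that energy. Differentiation therefore does not worsen the infrared behaviour, and the regularised diagram has a Taylor expansion in $x$. For two quark loops the derivative is exhibited in Appendices IV and V. The vacuum energy is proportional to $m^4$ and does not affect $\mathcal K_f$.

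We use the cutting rules of refs. [8, 14]. A scalar diagram is the sum, over all sets of quark lines with independent momenta, of vacuum amplitudes with those lines on shell, $P=(iE,\mathbf p)$. Each cut line is integrated with $-\int_p$, where
$$\int_p=\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\frac{\theta(\mu-E)}{2E}.$$
Raised propagators are obtained by differentiating with respect to their mass.

Individual cuts contain terms $x^{n-k\epsilon}$ with $k>0$. These come from energies of order $m$, angles of order $m/E$, or loops whose only scale is $m$. They must cancel in the sum, because the sum is a Taylor series. We may therefore expand each integrand in $x$ and drop scaleless integrals, as in the method of regions [15].

## Appendix-II: Reduction of the diagrams

The reduction follows the massless one of ref. [16]. Put $M^2=-x$. A quark loop with $n$ gluon fields is $-\frac{g_0^n}n{\rm Tr}(\hat S\,\gamma\cdot A)^n$, where $\hat S=(\gamma\cdot P+M)/D_P$.

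**Diagram (a).** The self-energy insertion is
$$\sigma=-2\bar\epsilon\,\gamma_\mu(P_\mu\beta-\beta_\mu)+dM\beta ,$$
and $X_a=\frac14\int_P{\rm tr}(\hat S\sigma\hat S\sigma)$. Taking the trace gives
$$X_a=\int_P\Big\{\frac{2[\bar\epsilon I+(2M^2-\bar\epsilon D_P)\beta]^2}{D_P^2}+\frac{d^2M^2\beta^2-4\bar\epsilon^2(P_\mu\beta-\beta_\mu)^2}{D_P}\Big\}.$$
Eq. (2.5) follows from $\int_P\beta^2=B_0$ and $\int_P(P_\mu\beta-\beta_\mu)^2/D_P=M^2S-I\tau+H$.

**Diagram (b).** The quark momenta obey $k_1+k_3=k_2+k_4$. The gluon denominators are $G=(k_1-k_2)^2$ and $G'=(k_2-k_3)^2$. With $\kappa_{ij}=k_i\cdot k_j-M^2$,
$$X_b=2\int\frac{\bar\epsilon\,[\epsilon(\kappa_{12}\kappa_{34}+\kappa_{14}\kappa_{23})-(2+\epsilon)\kappa_{13}\kappa_{24}]+M^2[\frac12\sum_iD_i-\epsilon(G+G')]+2M^4}{D_1D_2D_3D_4\,GG'} .$$
Here $2\kappa_{12}=D_1+D_2-G$ and $2\kappa_{13}=D_2+D_4-G-G'$, and the others follow cyclically. The monomials in the numerator integrate as follows:
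$$\begin{gathered}
D_iD_{i+1}\to0,\qquad D_iD_{i+2}\to B_0,\qquad D_iG,\;D_iG'\to I\tau,\qquad GG'\to B_4,\\
D_i\to S,\qquad G,\;G'\to R,\qquad G^2,\;G'^2\to2I\tau+2M^2R-\tfrac12(B_4+R_V).
\end{gathered}$$
The last rule uses $2G=\sum_iD_i+4M^2-G'-(k_1+k_4)\cdot(k_2+k_3)$.

**Diagram (c).** Let $G_{ij}=(k_i-k_j)^2$. The three terms of the gluon vertex contribute equally, so
$$X_c=-\frac14\int\frac{{\rm tr}[(\gamma\cdot k_1+M)(dM-2\bar\epsilon\,\gamma\cdot k_2)(\gamma\cdot k_3+M)\,\gamma\cdot(2k_2-k_1-k_3)]}{D_1D_2D_3G_{12}G_{23}G_{13}} .$$
By the permutation symmetry of the denominator, the trace may be replaced by
$$-8\bar\epsilon\,(D_1^2-D_1D_2-2D_1G_{12}+G_{12}G_{13})-8M^2G_{13}.$$
These five monomials integrate to $-B_0/2$, $0$, $0$, $I\tau$ and $S$.

**Diagrams (d) and (e).** These come from $\frac{d_A}4\int_K\Pi_{\mu\nu}\Pi_{\mu\nu}/K^4$. One flavour contributes
$$\begin{aligned}
\Pi_{\mu\nu}&=g_0^2\Big[\int_P\frac{(2P+K)_\mu(2P+K)_\nu}{D_PD_{P+K}}-2I\delta_{\mu\nu}+(K^2\delta_{\mu\nu}-K_\mu K_\nu)\Pi\Big],\\
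\Pi_{\mu\mu}&=2g_0^2\big[(\bar\epsilon K^2-2x)\Pi-2\bar\epsilon I\big].
\end{aligned}\tag{II.1}$$
The massless vacuum tensors are $g_0^2\Pi_0(K^2\delta_{\mu\nu}-K_\mu K_\nu)$ times a constant. It equals $-C_A\frac{5-3\epsilon}{3-2\epsilon}$ for gluons and ghosts, and $\frac{2\bar\epsilon}{3-2\epsilon}$ for each flavour. Contraction with eq. (II.1) gives $X_d$ and $X_e$.

## Appendix-III: Evaluation of $\tau$, $B_0$, $B_1$, $S$ and $H$

In the units of sec. 2.2, $\int_p=\int^1dE\,(E^2-x)^{1/2-\epsilon}$ times an angular average. After expansion in $x$, every energy integral has the form $\int_0^1dE\,E^{k-1-2\epsilon}=1/(k-2\epsilon)$. In particular,
$$I=-\frac1{2\bar\epsilon},\qquad I_2=-\dot I=\frac{1-2\epsilon}{4\epsilon},\qquad I_3=-\tfrac12\dot I_2=-\frac{1-4\epsilon^2}{16(1+\epsilon)} .$$

For two on-shell momenta at relative angle $\vartheta$, put $y=\sin^2(\vartheta/2)$. Then
$$(P-Q)^2=4EE'y+x\Big[(1-2y)\Big(\frac E{E'}+\frac{E'}E\Big)-2\Big]+O(x^2),$$
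and the angular averages are
$$\omega_\alpha\equiv\langle y^{-\alpha}\rangle=\frac{\Gamma(\bar\epsilon-\alpha)\Gamma(2\bar\epsilon)}{\Gamma(\bar\epsilon)\Gamma(2\bar\epsilon-\alpha)} .$$
For $J_\alpha=\int_p\int_q[(P-Q)^2]^{-\alpha}$ and $n=2\bar\epsilon-\alpha$, this gives
$$J_\alpha=\frac{\omega_\alpha}{4^\alpha n^2},\qquad \dot J_\alpha=\frac{\omega_\alpha}{2\cdot4^\alpha(\alpha+\epsilon)}\Big[\frac{n-1}n-\frac\alpha{n-1}\Big].\tag{III.1}$$

We have $\tau=J_1$ and $\Pi_0=4^{\epsilon-1}\Gamma(\epsilon)\Gamma(\bar\epsilon)(K^2)^{-\epsilon}$. Hence
$$\begin{gathered}
\tau=-\frac1{4\epsilon(1-2\epsilon)},\qquad \tau_2=-\frac{\dot\tau}2=\frac{1-2\epsilon-4\epsilon^2}{32\epsilon^2(1+\epsilon)},\\
B_0=\frac{\kappa(1-2\epsilon)}{4\epsilon(1-3\epsilon)(2-3\epsilon)^2},\qquad B_1=-\frac{\kappa(1-2\epsilon)}{32\epsilon^2(1-3\epsilon)^2},\qquad \dot B_0=-\frac{2(1-2\epsilon)(1-6\epsilon)}{2-3\epsilon}B_1,
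\end{gathered}\tag{III.2}$$
where
$$\kappa=\frac{\Gamma(1+\epsilon)\Gamma(1-2\epsilon)^2}{\Gamma(1-3\epsilon)}=1-4\zeta_3\epsilon^3+\dots$$

In $S$ and $H$ only two cuts are not scaleless: the cut through both outer quark lines, and the triple cut. The first leaves a vacuum triangle. With $K=Q-Q'$, Feynman parameters give
$$\int_P\frac1{D_P(P-Q)^2(P-Q')^2}=\frac{1-2\epsilon}\epsilon\,\frac{\Pi_0(K)}{K^2}\Big[1-\frac{2x}{(1+\epsilon)K^2}+\dots\Big].$$
In the triple cut of $S$ we use $\int_q(P-Q)^{-2}=-1/(4\epsilon E)$. The result is
$$S=\frac{1-2\epsilon}\epsilon B_1+\frac1{32\epsilon^3}.\tag{III.3}$$

In the double cut of $H$, the numerator reduces to $-K^2/2$ up to scaleless terms. For the triple cut, put $\nu=\int_q1=-I$. The vector $\int_q(P-Q)_\mu/(P-Q)^2$ has scalar product $\nu/2$ with $P$. Its time component is $i\phi$, where $\phi=\int_q(E-E')/(P-Q)^2$. These two facts fix its square, and
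$$H=-\frac{1-2\epsilon}{2\epsilon}\Big[B_0-\frac{2xB_1}{1+\epsilon}\Big]-\int_p\frac{\frac14\nu^2+\nu E\phi+x\phi^2}{E^2-x}+O(x^2).\tag{III.4}$$
The angular average needed in $\phi$ is
$$\Big\langle\frac1{(P-Q)^2}\Big\rangle=\frac{\omega_1}{4EE'}\Big[1+\frac x{2(1+\epsilon)}\Big(\frac1{E^2}+\frac1{E'^2}+\frac{2\epsilon}{EE'}\Big)\Big].$$
The $x$-derivatives of the three terms under $\int_p$, multiplied by 32, are
$$-\tfrac1{\epsilon^2}+\tfrac1\epsilon+\tfrac12,\qquad -\tfrac1{2\epsilon^3}-\tfrac1{\epsilon^2}+\tfrac9{2\epsilon}-\tfrac{13}2,\qquad -\tfrac1{\epsilon^3}+\tfrac7{4\epsilon^2}-\tfrac{21}{4\epsilon}+\tfrac{19}2 .$$
The double cut contributes $-\frac3{2\epsilon^3}+\frac5{4\epsilon^2}-\frac{33}{8\epsilon}-\frac{179}{16}+6\zeta_3$ to $32\dot H$. Subtracting the three terms above gives the value in eq. (2.6).

## Appendix-IV: Evaluation of $B_4$, $R$ and $R_V$

Split $\Pi$ into a vacuum part and a matter part $\Pi_M$. The vacuum part is $\Pi_0[1+2(1-2\epsilon)x/K^2+\dots]$. Write $\Pi_M=\bar\Pi-2\nu/K^2$, so that the only pole of $\dot\Pi_M$ lies in $\dot\nu=I_2$. Then
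$$R=2B_1+\int_K\frac{\Pi_M^2}{K^2},\qquad \dot B_4=2\dot B_0+4(1-2\epsilon)B_1-4I_2\tau+2\int_K\Pi_M\dot{\bar\Pi}.\tag{IV.1}$$
The vector $V_\mu$ is transverse and has no vacuum part, so $\dot R_V=2\int_KV_0\dot V_0/k^2$. These three remaining integrals converge, and we evaluate them at $d=4$.

**One-loop functions.** Let $k_0=K\cos\theta$, $k=K\sin\theta$, $t=2E$, $w=k_0+it$, and
$$\mathcal L=\ln\frac{K^2+itk_0+2pk}{K^2+itk_0-2pk}.$$
With $t$ integrated up to $2\mu$, the matter parts are
$$\begin{gathered}
\Pi_M=-\frac N{4k}\int dt\,{\rm Re}\,\mathcal L,\qquad V_0=-\frac{iN}{4k}\int dt\,{\rm Im}(w\mathcal L),\\
\Pi^M_{00}=\frac{g^2N}4\int dt\Big\{4p-\frac{{\rm Re}[(k^2+w^2)\mathcal L]}k\Big\}.
\end{gathered}\tag{IV.2}$$
At $x=0$,
$$\dot{\mathcal L}=-\frac{4k\,(k^2+k_0w)}{tK^2(k^2+w^2)},\qquad \partial_t\mathcal L=\frac{2k}{k^2+w^2},\qquad {\rm Re}\,\partial_k\mathcal L=-2\,{\rm Im}\frac w{k^2+w^2}.$$
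Inserting these in eq. (IV.2) gives
$$\dot{\bar\Pi}=\frac2{K^2}\partial_k(k\Pi_M),\qquad \dot V_0=-i\sin^2\theta\;\partial_\mu\Pi_M,\qquad \dot\Pi^M_{00}=0,\tag{IV.3}$$
where $\partial_\mu$ is the derivative with respect to the chemical potential. The integrands of $\bar\Pi$, $V_0$ and $\Pi^M_{00}$ vanish with the quark momentum in any dimension. No pole at $t=0$ is therefore lost by setting $d=4$.

**Harmonic expansion.** We adapt the Gegenbauer technique [17]. At $x=0$, with $s=t/K$,
$$\mathcal L=\ln\frac{1+ise^{-i\theta}}{1+ise^{i\theta}}=2i\sum_{n\ge1}(-i)^n\lambda_n(s)\frac{\sin n\theta}n .$$
For $s<1$, $\lambda_n=s^n$. For $s>1$, $\lambda_n=s^{-n}$ if $n$ is odd and $\lambda_n=2-s^{-n}$ if $n$ is even.

From now on $n$ is odd and $j$ is even, and both are positive. Define
$$Y_n=(-1)^{\frac{n-1}2}\frac{\sin n\theta}{\sin\theta},\qquad Z_j=(-1)^{\frac j2-1}\frac{d}{d\cos\theta}\frac{\sin j\theta}{\sin\theta}.$$
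We have $\int_K=\frac N2\int K^3dK\,\langle\cdots\rangle$, where the bracket is the average over the three-sphere. With $Z_0=0$ and $Y_{-1}=Y_1$, these functions satisfy
$$\begin{gathered}
\langle Y_nY_{n'}\rangle=\delta_{nn'},\qquad \langle\sin^2\theta\,Z_jZ_{j'}\rangle=(j^2-1)\delta_{jj'},\qquad 2nY_n=Z_{n+1}+Z_{n-1},\\
2\sin^2\theta\,Z_j=(j+1)Y_{j-1}+(j-1)Y_{j+1},\qquad 2\cos2\theta\;Y_n=-Y_{n+2}-Y_{n-2}.
\end{gathered}$$

Comparing the coefficients of $Y_n$, for $s<1$ and $s>1$ separately, shows that
$$2t-\frac{{\rm Re}[(k^2+w^2)\mathcal L]}k=4t\sin^2\theta\;\Psi,\qquad \Psi=\sum_j\frac{\lambda_j(s)Z_j}{j(j^2-1)} .$$
The $t$-derivative of this identity is ${\rm Im}(w\mathcal L)=2k\sin^2\theta\,\partial_t(t\Psi)$. Also $\partial_t{\rm Im}(w\mathcal L)={\rm Re}\,\mathcal L-k\,{\rm Re}\,\partial_k\mathcal L$. Hence
$$\begin{gathered}
\Pi_M=-\frac N2\sum_n\frac{a_nY_n}n,\qquad a_n=\int_0^{2\mu/K}\lambda_n\,ds,\qquad \frac{\Pi_{00}^M}{\sin^2\theta}=g^2N\int_0^{2\mu}t\Psi\,dt,\\
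V_0=-\frac{iN}2\sin^2\theta\;t\Psi\Big|_{t=2\mu},\qquad k\partial_k\Pi_M=\frac N2\sin^2\theta\;\partial_t(t\Psi)\Big|_{t=2\mu}.
\end{gathered}\tag{IV.4}$$

**The three integrals.** The radial integrals are elementary. For $2\mu=1$,
$$\int_0^\infty K\,dK\,a_na_{n'}=\frac{2(n+n'+1)}{(n+n')(n+1)(n'+1)},$$
$$\int_0^\infty dK\,\lambda_j\lambda_n=\frac1{j+n-1}+\frac2{n+1}-\frac1{j+n+1}.$$
Integration by parts in $k$ turns $\int_K\Pi_M\dot{\bar\Pi}$ into $-\int_K\Pi_M^2\cos2\theta/K^2$. In units of $N^3\mu^2/2$ we then find
$$\begin{aligned}
\int_K\frac{\Pi_M^2}{K^2}&=\sum_n\frac{2n+1}{n^3(n+1)^2}=\frac78\zeta_3+\frac{\pi^2}{24}-\ln2,\\
\int_K\Pi_M\dot{\bar\Pi}&=\frac38+\sum_n\frac{2n+3}{n(n+1)^2(n+2)(n+3)}=\ln2-\frac{\pi^2}{48},\\
\dot R_V&=\sum_j\frac1j\Big[\frac{\frac1{j-1}+\frac3j}{(j-1)^2}+\frac{\frac1j+\frac4{j+2}-\frac1{j+1}}{(j+1)^2}\Big]=\frac74\zeta_3+\frac{\pi^2}6-2\ln2-1 .
\end{aligned}\tag{IV.5}$$
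The sums follow from partial fractions. Together with eq. (IV.1), this completes eq. (2.6).

## Appendix-V: Evaluation of the ring sum

Let $\Pi_L=\Pi_{00}/\sin^2\theta$ and $2\Pi_T=\Pi_{\mu\mu}-\Pi_L$. The ring diagrams sum to [1]
$$-\frac{d_A}2\int_K\Big[\ln\Big(1+\frac{\Pi_L}{K^2}\Big)+2\ln\Big(1+\frac{\Pi_T}{K^2}\Big)\Big].$$
We differentiate this and remove the two-loop term and diagrams (d) and (e). To order $g^4$ there remains
$$\dot F_R=\frac{d_A}2\int_K\frac1{K^2}\Big[\frac{\dot\Pi_L\Pi_L^M}{K^2+\Pi_L^M}+\frac{2\dot\Pi_T\Pi_T^M}{K^2+\Pi_T^M}\Big].\tag{V.1}$$
Here $\Pi^M_{L,T}$ is summed over flavours, while $\dot\Pi_{L,T}$ is the full derivative for flavour $f$.

By eq. (II.1), the vacuum part of $\dot\Pi_{L,T}$ is $-4\epsilon g^2\Pi_0\to-g^2N$. Adding the matter part from eq. (IV.3) gives
$$\dot\Pi_L=-g^2N,\qquad \dot\Pi_T=-g^2N+2g^2k\partial_k\Pi_M .\tag{V.2}$$
The integral (V.1) is finite. We split it at a momentum $K_c$ with $m_E\ll K_c\ll\mu_f$, and write $t_f=2\mu_f$.

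**Soft part.** For $K<K_c$ and $0<\theta<\pi/2$, we have $\Pi^M_{L,T}=m_E^2\Phi_{L,T}$ and $\dot\Pi_T=-g^2N\theta\cot\theta$, where
$$\Phi_L=\frac{1-\theta\cot\theta}{\sin^2\theta},\qquad \Phi_T=\frac{1-\Phi_L}2 .$$
The radial integral gives
$$\dot F_{\rm soft}=-\frac{d_Ag^4N^3}{16}\sum_{f'}t_{f'}^2\Big[c_L\ln\frac{K_c^2}{m_E^2}-\delta_1\Big].$$
Here $c_L=\langle\Phi_L+2\theta\cot\theta\,\Phi_T\rangle=\frac52-\frac{\pi^2}6$, and
$$\delta_1=\frac4\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\,\big[\Phi_L\ln\Phi_L+2\theta\cot\theta\;\Phi_T\ln\Phi_T\big]\simeq-0.6057 .\tag{V.3}$$
The numerical value was obtained by hand, using the trapezoidal rule with step $\pi/16$ and Euler–Maclaurin end corrections. The same nodes reproduce the analogous massless constant $\delta=-0.8564$ of ref. [2].

**Hard part.** For $K>K_c$ the integrand of eq. (V.1) becomes $g^2[-N\Pi^M_{\mu\mu}+4\Pi_T^Mk\partial_k\Pi_M]/K^4$. By eqs. (II.1) and (IV.4), flavour $f'$ contributes
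$$2\Pi_T^M=g^2Nt_{f'}^2\sum_jZ_j\,U_j(t_{f'}/K),$$
where
$$U_j(s)=\frac1{s^2}\int_0^sds'\Big[\frac{\delta_{j2}\,s'}2-\frac{\lambda_{j-1}}{2(j-1)^2}-\frac{\lambda_{j+1}}{2(j+1)^2}-\frac{s'\lambda_j}{j(j^2-1)}\Big].$$
Only $Y_1$ contributes to the average of $\Pi^M_{\mu\mu}$. With $W_j(s)=j^{-1}\,d(s\lambda_j)/ds$, orthogonality gives
$$\begin{aligned}
\dot F_{\rm hard}&=\frac{d_Ag^4N^3}4\sum_{f'}t_{f'}^2\Big[\frac12-\frac12\ln\frac{t_{f'}}{K_c}+\mathcal H\Big],\\
\mathcal H&=\sum_j\int_{K_c}^\infty\frac{dK}K\,W_j(t_f/K)\,U_j(t_{f'}/K).
\end{aligned}\tag{V.4}$$

The Mellin transforms $\int_0^\infty ds\,s^{-u-1}(\cdots)$ of these piecewise elementary functions are, for $0<{\rm Re}\,u<2$,
$$\tilde W_j=\frac{2j(u+1)}{u(j^2-u^2)},\qquad \tilde U_j=-\frac{2j\,[(u+1)(j^2-u^2-2u)-4]}{(j^2-1)\,u(u+2)(j^2-u^2)\,[j^2-(u+2)^2]} .\tag{V.5}$$
We replace the cutoff by a factor $(K/t_f)^\rho$, so that a pole $1/\rho$ stands for $\ln(t_f/K_c)$. Then
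$$\mathcal H=\sum_j\int\frac{du}{2\pi i}\,\tilde W_j(\rho-u)\,\tilde U_j(u)\,r^u,\qquad 0<{\rm Re}\,u<\rho .$$
For $r\le1$ we close the contour to the right, on the poles at $u=\rho$, $j$ and (for $j\ge4$) $j-2$. For $r\ge1$ we close it to the left, on $u=0$, $-2$, $-j$ and $-j-2$. In both cases
$$\mathcal H=\Big(\frac{\pi^2}{12}-\frac34\Big)\ln\frac{t_{f'}}{K_c}+h(r),\tag{V.6}$$
with
$$h(r)=\begin{cases}\dfrac58-\dfrac{\pi^2}{12}+\displaystyle\sum_{j\ge2}r^j\,[b_1(j)\ln r+b_0(j)],&r\le1,\\[4mm]
\Big(\dfrac{\pi^2}{12}-\dfrac34\Big)(1-\ln r)+\dfrac1{r^2}\Big[\dfrac{17}{144}-\dfrac{\pi^2}{24}-\dfrac{11}{24}\ln r-\dfrac14\ln^2r\Big]\\[2mm]
\qquad-\displaystyle\sum_{j\ge4}r^{-j}\,[b_1(-j)\ln r+b_0(-j)],&r\ge1 .\end{cases}\tag{V.7}$$
The sums run over even $j$, and
$$\begin{aligned}
b_1(j)&=\frac{j^2+j+2}{2j^2(j+1)^2(j+2)},\\
b_0(j)&=\frac1{6(j-1)}-\frac3{2j^3}+\frac2{j^2}-\frac5{2j}-\frac1{(j+1)^3}+\frac3{j+1}-\frac1{2(j+2)^2}-\frac2{3(j+2)} .
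\end{aligned}$$
These series sum to polylogarithms of weight at most three. At equal chemical potentials,
$$h(1)=-\frac{11}{12}-\frac{\pi^2}{48}+\frac{19}6\ln2-\frac{17}{16}\zeta_3 .$$

The total coefficient of $\ln(t_{f'}/K_c)$ in the bracket of eq. (V.4) is $-c_L/2$, so $K_c$ cancels against the soft part. Dividing $\dot F_{\rm soft}+\dot F_{\rm hard}$ by $-N_cN\mu_f^2$ gives $a^2C_Fk_R$, with $k_R$ as in eq. (2.11).

## References

1. B. A. Freedman and L. D. McLerran, Phys. Rev. D 16 (1977) 1169.
2. A. Vuorinen, Phys. Rev. D 68 (2003) 054017.
3. S. Abreu, M. Delto and A. Kurkela, arXiv:2612.26762.
4. T. Gorda et al., arXiv:2612.27161.
5. G. Baym and S. A. Chin, Nucl. Phys. A 262 (1976) 527.
6. E. S. Fraga and P. Romatschke, Phys. Rev. D 71 (2005) 105014.
7. K. Mukherjee, arXiv:hep-ph/0106236.
8. A. Kurkela, P. Romatschke and A. Vuorinen, Phys. Rev. D 81 (2010) 105021, arXiv:0912.1856.
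9. L. Fernandez and J.-L. Kneur, arXiv:2408.16674.
10. T. Gorda and S. Säppi, arXiv:2112.11472.
11. W. Fischler, Nucl. Phys. B 129 (1977) 157; A. Billoire, Phys. Lett. B 92 (1980) 343.
12. D. T. Son and M. A. Stephanov, arXiv:hep-ph/9910491; T. Schäfer, arXiv:hep-ph/0109052.
13. T. Schäfer, arXiv:hep-ph/9909574.
14. I. Ghisoiu et al., Nucl. Phys. B 915 (2017) 102.
15. M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.
16. P. Arnold and C. Zhai, Phys. Rev. D 51 (1995) 1906.
17. K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B 174 (1980) 345.
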